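\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

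\begin{document}
\title[Zassenhaus filtration of one-relator groups]{Dimensions of Zassenhaus filtration subquotients of one-relator pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which initial forms of the relation the formulas of Min\'a\v{c}, Rogelstad and T\^an for $\dim_{\F_p}G_{(n)}/G_{(n+1)}$ extend to one-relator pro-$p$-groups $G$. If the initial form is not a $p$-th power, the Hilbert-Poincar\'e series of $G$ is $1/(1-dt+t^m)$. If it is a $p$-th power, the higher terms of the relation can be chosen so that this series is rationally related to the series of any given finitely presented graded algebra. In particular, for every $p$ there are groups with two generators and one relation for which both the series and the growth rate of the dimensions are transcendental.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime, let $G$ be a finitely generated pro-$p$-group, and let $I$ be the augmentation ideal of $\F_p[[G]]$. The Zassenhaus filtration of $G$ consists of the subgroups $G_{(n)}=G\cap(1+I^n)$. We are interested in the numbers
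\[
c_n(G)=\dim_{\F_p}(G_{(n)}/G_{(n+1)}).
\]
By the theory of Jennings and Lazard \cite[Chapter 12]{DDMS}, they carry the same information as the Hilbert-Poincar\'e series
\begin{equation}\label{eq:JL}
P_G(t)=\sum_{n\ge0}\dim_{\F_p}(I^n/I^{n+1})\,t^n=\prod_{n\ge1}\left(\frac{1-t^{np}}{1-t^n}\right)^{c_n(G)}.
\end{equation}

Min\'a\v{c}, Rogelstad and T\^an \cite[Theorem 2.9]{MRT} solved (\ref{eq:JL}) for $c_n(G)$. They deduced closed formulas for free groups, Demushkin groups and several free products, all of which have a rational series. Their question on groups with torsion free lower central quotients was answered by Hamza \cite{Ha1}; see also \cite{MRW}. Recent work treats Galois groups of Pythagorean fields \cite{HMMT}, graph products \cite{Ha2} and other free constructions \cite{LMW}.

Two of the families in \cite{MRT}, the Demushkin groups and the free products of a cyclic group of order $p$ with a free group, consist of one-relator groups. It is natural to ask for a formula covering all such groups. Let $F$ be the free pro-$p$-group of rank $d\ge2$, let $r\in F_{(m)}\setminus F_{(m+1)}$ with $m\ge 2$, and let $G=F/(r)$. We call $m$ the depth of $r$. The class $\rho$ of $r$ in the restricted Lie algebra $\gr(F)=\bigoplus F_{(n)}/F_{(n+1)}$ is its initial form. From the work of Labute \cite{La1,La2} and G\"artner \cite{Ga} on mild groups, one knows that
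\begin{equation}\label{eq:mild}
P_G(t)=\frac1{1-dt+t^m}
\end{equation}
when $\rho$ is a Lie polynomial, and in particular when $p\nmid m$. Moreover, every graded algebra with one homogeneous relation has a rational series, by a theorem of Backelin \cite{Ba}. One might therefore expect $P_G$ to be rational in all cases.

We prove a dichotomy which holds for all $p$, $d$ and $\rho$. If $\rho$ is not a $p$-th power in $\gr(F)$, then (\ref{eq:mild}) holds and gives a closed formula for $c_n(G)$ (Theorem~\ref{thm:rational}). This half is a short consequence of a theorem of Gerasimov. The other half, Theorem~\ref{thm:main}, is our main result: {\it if $\rho$ is a $p$-th power, then for every finitely presented connected graded $\F_p$-algebra $\cA$ there is a non-empty open set of relations $r$ with initial form $\rho$ for which}
\[
\frac1{P_G(t)}=f(t)+g(t)P_\cA(t^N),\qquad f,g\in\Q(t),\quad g\ne0,\quad N\ge1.
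\]
So every such algebra has its series encoded in the dimensions $c_n(G)$ of a group with two generators and one relation. In Corollary~\ref{cor:transc} we obtain one-relator groups for which $P_G$ has a natural boundary and $\limsup c_n(G)^{1/n}$ is a transcendental number. To our knowledge, no one-relator group with an irrational series was known before. It follows that rationality holds for all relations of depth $m$ if and only if $p\nmid m$ (Corollary~\ref{cor:depth}).

The construction starts from the observation that a relation $x^qu=1$ forces $x$ and $u$ to commute. In a subgroup of index $q$ this gives $q-1$ relations $[u,x,\ldots,x]=1$, whose initial forms can be prescribed with some freedom. After passing to a subgroup twice, we can prescribe as many initial forms as we wish.

Section 2 contains general lemmas on Hilbert-Poincar\'e series, and Section 3 deals with the rational case. In Section 4 we construct strongly free families of Lie polynomials. In Section 5 we encode $\cA$ in a quadratic Lie algebra, and in Section 6 we encode this Lie algebra in a group with at most two relations. The main theorem is proved in the last section.

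\section{Hilbert-Poincar\'e series}
We write $k=\F_p$. By a {\it filtered algebra} we mean a $k$-algebra $E$ with ideals $E=E_0\supseteq E_1\supseteq\cdots$ such that $E_iE_j\subseteq E_{i+j}$, $E/E_1=k$, each $E/E_n$ is finite, and $E=\varprojlim E/E_n$. The {\it weight} of $f\in E$ is $\omega(f)=\sup\{n\mid f\in E_n\}$. Ideals and subgroups are closed, and quotients carry the quotient filtration. We denote by $P_E$ the Hilbert-Poincar\'e series of $\gr E$, and we put
\[
\chi_E=1/P_E.
\]
The same notation is used for connected graded algebras. The coproduct of two filtered algebras satisfies $\chi_{E\sqcup E'}=\chi_E+\chi_{E'}-1$. Inequalities between power series are coefficientwise unless stated otherwise.

Let $\cO$ be the ring obtained from $\Z[t]$ by inverting $1-t^n$ for all $n\ge1$. We write
\[
P\succeq P'\quad\text{if}\quad P\ge P'\ \text{ and }\ 1/P=f+g/P'\ \text{ for some } f\in\cO,\ g\in\cO^\times.
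\]
This relation is transitive.

A {\it weighted set} is a set whose elements have positive integer weights, with finitely many of each weight. Let $S$ be the free pro-$p$-group on a weighted set $\{x_i\}$. Then $k[[S]]=k\lla X_i\rra$ with $X_i=x_i-1$, and we filter this algebra by giving $X_i$ the weight of $x_i$. Lower and upper case letters will correspond in this way throughout. The weight and the initial form of $g\in S$ are those of $g-1$. For $G=S/R$ we write $P_G$ and $\chi_G$ for the series of $k[[G]]$. If all weights equal $1$, this agrees with (\ref{eq:JL}).

We recall from \cite[Chapter 12]{DDMS} and \cite{Ga} that $\gr(S)$ is the free restricted Lie algebra on the $X_i$, that is, the space of primitive elements of $k\langle X_i\rangle$. We shall also use the Poincar\'e-Birkhoff-Witt theorem (PBW): a restricted enveloping algebra is free, on either side, over that of any restricted subalgebra.

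\begin{rmk}\label{rmk:elim}
Suppose that some elements $r_j\in S$ have distinct variables $X_j$ as their initial forms. The endomorphism which replaces each of these $x_j$ by $r_j$ induces the identity on $\gr k[[S]]$. Hence $S/(r_j)$, with its quotient filtration, is the weighted free group on the remaining generators.
\end{rmk}

The first lemma is a filtered form of an inequality of Anick \cite{An}.

\begin{lem}\label{lem:anick}
Let $\bar E=E/(f_i)$, where $\omega(f_i)\ge m_i\ge1$ and $\mu=\sum t^{m_i}\in\Z[[t]]$. If $P_{\bar E}\le(\chi_E+\mu)^{-1}$, then equality holds.
\end{lem}
\begin{proof}
Lift a homogeneous basis of $\gr\bar E$ to elements $e\in E$ of the same weights. These span $E/E_n$ modulo the nilpotent ideal generated by the $f_i$. Hence $E/E_n$ is spanned by the products $e_0f_{i_1}e_1\cdots f_{i_s}e_s$ with $\sum\omega(e_j)+\sum m_{i_j}<n$. This shows that
\[
P_E/(1-t)\le(\chi_{\bar E}-\mu)^{-1}/(1-t).
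\]
Therefore the first non-zero coefficient of $\chi_E+\mu-\chi_{\bar E}$, if there is one, is positive. By the hypothesis it is negative.
\end{proof}

Following \cite{An}, a family of homogeneous elements $f_i$ of a free algebra $T$ is {\it strongly free} if $\chi_{T/(f_i)}=\chi_T+\sum t^{\deg f_i}$. The next lemma describes the effect of a substitution on a series. We use the convention $X^\infty=t^\infty=0$.

\begin{lem}\label{lem:subst}
Let $\psi\colon E'\to E$ be a filtered homomorphism between algebras of non-commutative power series on weighted sets. Let $J$ be a proper ideal of $E'$, and put $\bar E'=E'/J$ and $\bar E=E/(\psi J)$. Assume one of the following.
\begin{enumerate}
\item The images under $\gr\psi$ of the variables of $E'$ form a strongly free family.
\item We have $E'=k\lla X,\cY\rra$, and $\gr\psi$ sends $X$ to $W$ and $Y\in\cY$ to $W_Y$. Moreover, for some $\cK=k[X]/(X^q)$ with $2\le q\le\infty$:
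\begin{enumerate}
\item $X^q=0$ in $\gr\bar E'$, and $\gr\bar E'$ has a graded subalgebra $\Lambda$ containing the image of $\cY$, such that $[X,\Lambda]\subseteq\Lambda$ and multiplication $\Lambda\otimes\cK\to\gr\bar E'$ is bijective;
\item $\cB=\gr E/(W^q,\,W_Y\ (Y\in\cY))$ is a free right $\cK$-module, and $\chi_\cB-\chi_E=\chi_\cK-\chi_{E'}$.
\end{enumerate}
\end{enumerate}
Then $\chi_{\bar E}-\chi_E=\chi_{\bar E'}-\chi_{E'}$ and $P_{\bar E}\ge P_{\bar E'}$.
\end{lem}
\begin{proof}
In case (1), conditions (a) and (b) hold with $X$ omitted, $\cK=k$ and $\Lambda=\gr\bar E'$. So we treat both cases together.

The algebra $\Gamma=\gr\bar E$ is a quotient of $\gr E$ and receives a homomorphism from $\gr\bar E'$. The right ideal $\mathfrak I=\Lambda_+\Gamma$ satisfies $\cK\mathfrak I=\mathfrak I$, and $\Gamma/\Gamma\mathfrak I$ is a quotient of $\cB$. Let $V\subseteq\gr E$ be the span of lifts of a homogeneous right $\cK$-basis of $\cB$. Then $\Gamma=V\cK+\Gamma\mathfrak I$. Substituting this equality into itself repeatedly, we get $\Gamma=V\cK+V\mathfrak I$. Also, a graded complement of $\mathfrak I$ generates $\Gamma$ as a left $\Lambda$-module. Hence
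\[
P_{\Gamma/\mathfrak I}\le P_\cB+(P_V-1)P_{\mathfrak I}\quad\text{and}\quad P_{\mathfrak I}\le(P_\Lambda-1)P_{\Gamma/\mathfrak I}.
\]
Since $P_\cB=P_VP_\cK$ and $P_{\bar E'}=P_\Lambda P_\cK$, we obtain
\begin{equation}\label{eq:upper}
P_{\bar E}\le\frac{P_\Lambda P_\cB}{1-(P_V-1)(P_\Lambda-1)}=\frac1{\chi_{\bar E'}+\chi_\cB-\chi_\cK}=\frac1{\chi_{\bar E'}+\chi_E-\chi_{E'}}.
\end{equation}
As a filtered algebra, $\bar E$ is the quotient of $\bar E'\sqcup E$ by the elements $Z-\psi(Z)$, where $Z$ runs through the variables of $E'$. Lemma~\ref{lem:anick}, with $\mu=1-\chi_{E'}$, shows that (\ref{eq:upper}) is an equality. Its second term is at least $P_\Lambda P_\cK=P_{\bar E'}$.
\end{proof}

Case (1), for homogeneous $J$, shows in particular that substituting a strongly free family for the variables of a strongly free family gives a strongly free family.

\begin{lem}\label{lem:perturb}
Let $T=k\langle\cZ\rangle$, where $\cZ$ is a finite weighted set. Let $\rho_1,\ldots,\rho_s\in T$ be homogeneous elements, possibly zero, of degrees $m_j\ge1$, and let $\cU=T/(\rho_1,\ldots,\rho_s)$. Let $U_j$ be a new variable of weight $m_j+1$. Then $E=k\lla\cZ,U_1,\ldots,U_s\rra/(\rho_j-U_j)$ satisfies
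\[
\chi_E=(1-t)\chi_\cU+t\chi_T\quad\text{and}\quad P_E\succeq P_\cU.
\]
\end{lem}
\begin{proof}
Let $J=(\rho_1,\ldots,\rho_s)\subset T$. As an algebra, $E=k\lla\cZ\rra$. The ideal $E_n$ consists of the series whose component of degree $i$ lies in $J^{n-i}$ for all $i<n$. Hence $P_E=\sum_{e\ge0}t^eP_{J^e/J^{e+1}}$. The ideal $J$ is a free right $T$-module, say $J=V\otimes T$ with $V$ graded. Then $P_V=1-P_\cU\chi_T$ and $J^e/J^{e+1}\simeq V^{\otimes e}\otimes\cU$. Thus $P_E=P_\cU/(1-tP_V)$, and both assertions follow.
\end{proof}

For $x\in S$ we put $\delta_xg=[g,x]=g^{-1}g^x$ and $D_Xf=fX-Xf$. Then $D_X$ is a derivation, $D_X^qf=[f,X^q]$ for every power $q$ of $p$, and
\begin{equation}\label{eq:delta}
\delta_xg-1=g^{-1}x^{-1}D_X(g-1),\qquad \delta_x(x^qg)=\delta_xg.
\end{equation}
The following weighted form of Schreier's theorem is essentially known (compare \cite{EJ}).

\begin{lem}\label{lem:schreier}
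Let $S$ be free on a finite weighted set $\{x,y_1,\ldots,y_s\}$, and let $\xi=\omega(x)$. Let $q$ be a power of $p$ or $\infty$. Let $K$ be the kernel of the exponent sum in $x$, with values in $\Z/q$ or $\Z_p$ respectively.
\begin{enumerate}
\item The group $K$ is free on the elements $\delta_x^iy_j$, $0\le i<q$, together with $x^q$ if $q<\infty$. If these have the weights $\omega(y_j)+i\xi$ and $q\xi$, then $k[[S]]=\prod_{0\le i<q}k[[K]]X^i$ and $\omega(\sum f_iX^i)=\min(\omega(f_i)+i\xi)$.
\item Let $R$ be the normal closure in $S$ of some elements $r\in K$. Then $R$ is the normal closure in $K$ of the elements $\delta_x^ir$, $0\le i<q$, and
\[
\gr k[[S/R]]=\bigoplus_{0\le i<q}\gr k[[K/R]]\,X^i,\qquad P_{S/R}=\frac{1-t^{q\xi}}{1-t^\xi}P_{K/R}\succeq P_{K/R}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $K'$ be the weighted free group on the listed symbols, and consider the filtered map $\prod_{i<q}k[[K']]X^i\to k[[S]]$. The subalgebra of $\gr k[[S]]$ generated by $X^q$ and the $D_X^iY_j$, $i<q$, is stable under $D_X$. Since $Xf=fX-D_Xf$, the associated graded map is onto. Both sides have the same series, so the map is a filtered isomorphism. Thus $K'$ embeds in $K$, and $k[[K'\backslash S]]=\prod_{i<q}kX^i=k[[K\backslash S]]$. Hence $K'=K$.

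(2) The elements $\delta_x^ir$, $0\le i\le n$, generate the same subgroup as the $r^{x^i}$, $0\le i\le n$. This gives the first assertion. If $J$ is the kernel of $k[[K]]\to k[[K/R]]$, then the kernel of $k[[S]]\to k[[S/R]]$ is $\prod_{i<q}JX^i$. The rest follows from (1).
\end{proof}

\section{Relations whose initial form is not a $p$-th power}
From now on $F$ is free on $x_1,\ldots,x_d$, $d\ge2$, with all weights equal to $1$. In this section $T=k\langle X_1,\ldots,X_d\rangle=\bigoplus T_n$.

\begin{thm}[Gerasimov]\label{thm:ger}
Let $\rho\in T_m$. For each $n$, the subspaces $T_i\rho T_j$ with $i+m+j=n$ generate a distributive lattice of subspaces of $T_n$.
\end{thm}
\begin{proof}
See \cite{Ge}. The theorem is stated in this form in \cite[Theorem 2.4]{Be}.
\end{proof}

\begin{prop}\label{prop:inert}
A homogeneous element $\rho\in\gr(F)$ which is not a $p$-th power in $\gr(F)$ is strongly free in $T$.
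\end{prop}
\begin{proof}
Let $m=\deg\rho$. We first show that $T_e\rho\cap\rho T_e=0$ for $0<e<m$. Otherwise take $a\rho=\rho b\neq0$ with $a,b\in T_e$ and $e>0$ minimal. Apply the comultiplication $\Delta$. Since $\rho$ is primitive and $e<m$, comparing degrees in the second factor gives
\[
\Delta(a)(\rho\otimes1)=(\rho\otimes1)\Delta(b).
\]
The component in $T_m\otimes T_e$ shows that $a=b$. The components in $T_{m+i}\otimes T_{e-i}$, $0<i<e$, and the minimality of $e$ show that $a$ is primitive.

A homogeneous element of degree at least $e$ which commutes with $a$ has the form $af$, where $f$ again commutes with $a$. Hence $\rho=a^jf$ with $\deg f<e$ and $af=fa$. Then $f$ commutes with $\rho$, so it is a scalar, and $j\ge2$. As $a$ and $a^j$ are primitive, $j$ is a power of $p$. Thus $\rho=(fa^{j/p})^p$, a contradiction.

Let $J=(\rho)$. Its components satisfy $J_n=J_{n-1}T_1+T_{n-m}\rho$. By Theorem~\ref{thm:ger}, $J_{n-1}T_1\cap T_{n-m}\rho$ is the sum of the spaces $T_i\rho T_e\cap T_{n-m}\rho$ with $e>0$. These vanish for $e<m$ and equal $T_i\rho T_{e-m}\rho$ for $e\ge m$. So the intersection is $J_{n-m}\rho$, and $\dim J_n=d\dim J_{n-1}+\dim(T/J)_{n-m}$. This says that $\chi_{T/J}=1-dt+t^m$.
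\end{proof}

\begin{thm}\label{thm:rational}
Let $G=F/(r)$, where $r$ has depth $m$ and its initial form $\rho$ is not a $p$-th power in $\gr(F)$. Then $P_G(t)=1/(1-dt+t^m)$. Write $1-dt+t^m=\prod_{i=1}^m(1-\alpha_it)$ and
\[
w_n=\frac1n\sum_{e\mid n}\mu(n/e)(\alpha_1^e+\cdots+\alpha_m^e),
\]
where $\mu$ is the M\"obius function. If $n=p^jl$ with $p\nmid l$, then $c_n(G)=w_l+w_{pl}+\cdots+w_{p^jl}$.
\end{thm}
\begin{proof}
The algebra $\gr k[[G]]$ is a quotient of $T/(\rho)$. Proposition~\ref{prop:inert} and Lemma~\ref{lem:anick} give the series, and \cite[Theorem 2.9]{MRT} then gives $c_n(G)$.
\end{proof}

\section{Strongly free families of Lie polynomials}
Let $X$ and $Y$ be variables with arbitrary weights, let $q>1$ be a power of $p$, and put $\cK=k[X]/(X^q)$ and $D=D_X$. By the graded form of Lemma~\ref{lem:schreier}, the elements $D^jY$, $0\le j<q$, freely generate a subalgebra $T^{(q)}$ of $k\langle X,Y\rangle/(X^q)$, and $k\langle X,Y\rangle/(X^q)=T^{(q)}\otimes\cK$. The derivation $D$ acts on $T^{(q)}$, with $D^q=0$.

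Let $n\ge3$ be a power of $p$, and let $s<n$. For $1\le i\le s$ choose integers $a_i\ge1$ and $1\le b_i<n$, and put
\[
v_i=(YX)^{a_i}Y^{b_i}XY^iX,\qquad W_i=\ad\bigl((XY-YX)v_i\bigr)(Y^n).
\]
Here $\ad$ is the algebra homomorphism which sends $X$ and $Y$ to the operators $[X,\cdot\,]$ and $[Y,\cdot\,]$. Since $[X,Y^n]=[X,Y,\ldots,Y]$, the $W_i$ are Lie polynomials. They do not depend on $q$.

\begin{lem}\label{lem:family}
Let the notation be as above.
\begin{enumerate}
\item The algebra $\cB=k\langle X,Y\rangle/(X^q,W_1,\ldots,W_s)$ has $\chi_\cB=\chi_\cK-t^{\omega(Y)}+\sum_it^{\omega(W_i)}$.
\item The elements $D^jW_i$, $1\le i\le s$, $0\le j<q$, form a strongly free family in $T^{(q)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a polynomial $f$ without constant term, write $f=f_XX+f_YY$. The presentation of $\cB$ gives an exact sequence of left modules
\begin{equation}\label{eq:fox}
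\cB^s\longrightarrow(\cB/\cB X^{q-1})\oplus\cB\longrightarrow\cB_+\longrightarrow0,
\end{equation}
in which the $i$-th basis vector is sent to $((W_i)_X,(W_i)_Y)$. We claim that the second component $\varphi\colon\cB^s\to\cB$ of the first map is injective.

Consider the quotient $\cQ=k\langle X,Y\rangle/(X^q,Y^n)$ of $\cB$. It has a basis of words. If $f\in(Y^n)$ and $Z\in\{X,Y\}$, then $[Z,f]_Y=Zf_Y$ in $\cQ$. Hence in $\cQ$
\[
(W_i)_Y=XYv_iY^{n-1}-YXv_iY^{n-1}.
\]
The $2s$ words which occur here are non-zero in $\cQ$, and none is a suffix of another. So the sum of the left ideals which they generate is direct. The left annihilators of the two displayed words are $\cQ X^{q-1}$ and $\cQ Y^{n-1}$, and these intersect trivially. Therefore $\varphi$ induces an injection $\cQ^s\to\cQ$.

The map $\cB\to\cQ$ comes from a surjection of restricted Lie algebras. Let $\Lambda$ be the restricted enveloping algebra of its kernel. By PBW, $\cB$ is a graded free left $\Lambda$-module with $\cB/\Lambda_+\cB=\cQ$. A map of graded free $\Lambda$-modules which is injective modulo $\Lambda_+$ sends a basis to part of a basis. This proves the claim.

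Since $\cB$ is free over $\cK$, taking series in (\ref{eq:fox}) now gives
\[
P_\cB-1=P_\cB\Bigl(1-\chi_\cK+t^{\omega(Y)}-\sum_it^{\omega(W_i)}\Bigr),
\]
which is the required formula.

(2) We have $\cB=\bigl(T^{(q)}/(D^jW_i)\bigr)\otimes\cK$, so it is enough to multiply the formula in (1) by $P_\cK$.
\end{proof}

\begin{rmk}\label{rmk:degrees}
The polynomial $W_i$ has degree $a_i+3$ in $X$ and degree $a_i+b_i+i+1+n$ in $Y$. Hence, by taking $n$ large, we can prescribe the differences between the bidegrees of $W_1,\ldots,W_s$ arbitrarily. Also, if $\omega(Y)=1$ and $n>\omega(X)+1$ is fixed, we can prescribe the weights $\omega(W_i)$, provided that they are large enough.
\end{rmk}

\section{Some quadratic Lie algebras}
For the rest of the paper we fix a finitely presented connected graded algebra
\[
\cA=k\langle\zeta_1,\ldots,\zeta_n\rangle/(f_1,\ldots,f_{n'}),\qquad n\geq 1,\quad \deg\zeta_i=d_i\ge1,
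\]
with the $f_j$ homogeneous and non-zero. The idea of relating the series of $\cA$ rationally to that of a quadratic enveloping algebra is familiar from the work of Anick and Gulliksen \cite{AG}. We need a version in which the relations have distinct degrees for a second grading.

Given a function $\epsilon\colon\cZ\to\Z$, we call weights on $\cZ$ {\it admissible} if they are positive and have the form $\omega=N_0+N_1\epsilon$ with $N_0,N_1\in\Z$.

\begin{prop}\label{prop:lie}
There are a finite set $\cZ$, a function $\epsilon\colon\cZ\to\Z$ and elements $\rho_1,\ldots,\rho_s\in k\langle\cZ\rangle$ with the following properties.
\begin{enumerate}
\item Each $\rho_j$ is a linear combination, possibly zero, of brackets $[Z,Z']$ with $\epsilon(Z)+\epsilon(Z')=j$.
\item Let $\cU=k\langle\cZ\rangle/(\rho_1,\ldots,\rho_s)$. For any admissible weights there are integers $N,N'\ge1$ such that
\[
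\chi_\cU+t^{N'}\Bigl(1-\sum_it^{Nd_i}\Bigr)^2P_\cA(t^N)\in\Z[t].
\]
Moreover, the radius of convergence $\tau$ of $P_\cU$ satisfies $\sum_i\tau^{Nd_i}<1$.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to find quadratic Lie relations which are $\epsilon$-homogeneous of pairwise distinct degrees and satisfy (2). We can then add a constant to $\epsilon$ and insert zero relations.

{\it Step 1: a ring.} Let $T=k\langle\zeta_1,\ldots,\zeta_n\rangle$ and $\cR_0=T\otimes T^{\rm op}$. Then $\cA=\cR_0/\sum_j\cR_0g_j$, where the $g_j$ are the elements $\zeta_i\otimes1-1\otimes\zeta_i$ and $f_i\otimes1$. Replace each of the generators $\zeta_i\otimes1$ and $1\otimes\zeta_i$ by a product of $2d_i$ new letters, all different. We call these $2n$ products {\it blocks}. This embeds $\cR_0$ in a tensor product $T'\otimes T''$ of two free algebras. The latter is a free right $\cR_0$-module, with a basis given by the pairs of words which do not end in a block.

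Write $g_j=\sum_{\sigma\in\Sigma_j}\gamma_\sigma m_\sigma$, with $\gamma_\sigma\in k^\times$ and monomials $m_\sigma$. We choose the index sets $\Sigma_j$ so that they partition $\Z/L$, where $L\ge2$ is the total number of terms. Adjoin central letters $\theta_j$ and $h_\sigma$, and put
\[
\cR=(T'\otimes T'')[\theta_j,h_\sigma].
\]
This is the enveloping algebra of the Lie algebra $\mathfrak r$ generated by all the letters, subject to the relations $[z,z']=0$ for the pairs of distinct letters which commute in $\cR$.

{\it Step 2: a linear system.} Let $l_j=L-1+2\deg g_j$. For $\sigma\in\Sigma_j$, write
\[
h_{\sigma+1}h_{\sigma+2}\cdots h_{\sigma+L-1}m_\sigma=z_{\sigma,1}\cdots z_{\sigma,l_j}
\]
as a product of letters, beginning with the $h$'s in the order shown. Take unknowns $u_j$ and $u_{\sigma,i}$ in $\cR$, where $\sigma\in\Sigma_j$ and $1\le i\le l_j$, and put $u_{\sigma,0}=u_j$. Consider the equations
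\[
e_{\sigma,i}\colon\ u_{\sigma,i}\theta_j-u_{\sigma,i-1}z_{\sigma,i}=0,\qquad\qquad
e_*\colon\ \sum_j\sum_{\sigma\in\Sigma_j}\gamma_\sigma u_{\sigma,l_j}h_\sigma=0.
\]
Their left sides define a map $\Phi$ of free left $\cR$-modules. The source has a basis vector $[u]$ for each unknown $u$, and the target has the symbols $e$ as a basis.

The equations $e_{\sigma,i}$ force $\theta_j^{l_j}$ to divide $u_j$. Their solutions are therefore
\[
u_{\sigma,i}=w_j\mu_{\sigma,i},\qquad \mu_{\sigma,i}=\theta_j^{l_j-i}z_{\sigma,1}\cdots z_{\sigma,i}\qquad(0\le i\le l_j),
\]
with $w_j\in\cR$. The equation $e_*$ then becomes $\sum w_jg_j=0$. By flatness,
\begin{equation}\label{eq:ker}
\ker\Phi\simeq\cR\otimes_{\cR_0}\Bigl\{(w_j)\ \Big|\ w_j\in\cR_0,\ \sum w_jg_j=0\Bigr\}.
\end{equation}

Let $\cZ$ consist of the letters and the symbols $e$. We impose the relations of $\mathfrak r$, and the relations $\Phi[u]$ with each product $ze$ read as $[z,e]$. The resulting Lie algebra is the semidirect product of $\mathfrak r$ with the free Lie algebra on $\cM={\rm coker}\,\Phi$, since both have the same universal property. Hence $\chi_\cU=\chi_\cR(1-P_\cM)$ for any weights which make the relations homogeneous.

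{\it Step 3: the grading.} The monomials $\mu$ attached to different unknowns have different central parts. Indeed, $u_j$ has the monomial $\theta_j^{l_j}$. For $i\ge1$, the indices of the $h$'s in $\mu_{\sigma,i}$ form a proper cyclic interval starting at $\sigma+1$, and the exponent of $\theta_j$ determines $i$.

Choose integers $\epsilon(z)$ for the letters, generic subject to the condition that each block has degree $0$. Then the degrees $\epsilon(\mu)$ are distinct. Two distinct commuting letters never lie in one block, and each block has at least two letters. So the relations of $\mathfrak r$ have distinct degrees as well. For a large integer $\eta$, put
\[
\epsilon(e_{\sigma,i})=\eta-\epsilon(\mu_{\sigma,i}\theta_j),\qquad\epsilon(e_*)=\eta-\sum_\sigma\epsilon(h_\sigma).
\]
Then $\Phi[u_{\sigma,i}]$ is homogeneous of degree $\eta-\epsilon(\mu_{\sigma,i})$ for $0\le i\le l_j$. All the relations now have distinct degrees.

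{\it Step 4: the series.} Let $\omega=N_0+N_1\epsilon$ be admissible, and put $N=2N_0$. The two blocks of $\zeta_i$ have weight $Nd_i$, so $N\ge1$ and $\chi_{\cR_0}=(1-\sum t^{Nd_i})^2$. Give $[u]$ the weight of $\Phi[u]$. A homogeneous element of $\ker\Phi$ corresponding to $(w_j)$ then has weight $\omega(w_jg_j)+N'$, where $N'=\omega(e_*)+\sum\omega(h_\sigma)$. By (\ref{eq:ker}),
\[
\chi_\cR P_{\ker\Phi}=t^{N'}\Bigl(\sum_jt^{\omega(g_j)}-1+\chi_{\cR_0}P_\cA(t^N)\Bigr).
\]
Since $\chi_\cR$ and $\chi_\cR(P_\cM-P_{\ker\Phi})$ are polynomials, the formula in (2) follows. Finally, $\cU$ contains $T'$. Hence $\sum\tau^{\omega(z)}\le1$, where $z$ runs through the letters of $T'$. It follows that $\tau<1$ and $\sum\tau^{Nd_i}<1$.
\end{proof}

\section{Some groups with at most two relations}
We keep $\cZ$, $\epsilon$, $\rho_j$ and $\cU$ as in Proposition~\ref{prop:lie}, and we put $\rho_0=0$. The {\it length} of a monomial in two variables $A,B$ is its total degree. In this section $D=D_A$.

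Adjoin new symbols $Z_0,\ldots,Z_s,Z_*$ to $\cZ$. By Remark~\ref{rmk:degrees} we can choose Lie polynomials $W_Z(A,B)$ as in Lemma~\ref{lem:family}, one for each element of the enlarged set, whose pairs (length, degree in $B$) are
\[
(\alpha+\epsilon(Z),\,\beta+2\epsilon(Z))\ \text{ for }Z\in\cZ,\qquad(\alpha+j,\,\beta+2j+1)\ \text{ for }Z_j,\qquad(\alpha,\beta)\ \text{ for }Z_*,
\]
for some $\alpha$ and $\beta$. Let $Q\ge s+2$ be a power of $p$, and put $\hat Z=D^{Q-1}W_Z$. Let $\Omega_j$ be obtained from $\rho_j-[Z_j,Z_*]$ by replacing each bracket $[Z,Z']$ by $[W_Z,\hat Z']$. We define
\[
\Omega=\sum_{j=0}^sD^{s-j}\Omega_j,\qquad\ell=Q+2\alpha+s-1,\qquad\nu=2\beta+2s+2.
\]
The Lie polynomial $\Omega$ is homogeneous of length $\ell$. The number $\ell-Q\ge2$ does not depend on $Q$. The terms of $\Omega_j$ which come from $\rho_j$ have degree $2\beta+2j$ in $B$, and the remaining term has degree $2\beta+2j+1<\nu$. In $T^{(Q)}$ we have $D\hat Z=0$, and therefore
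\begin{equation}\label{eq:Omega}
D^i\Omega_0=-[D^iW_{Z_0},\hat Z_*],\qquad D^{Q-1}\Omega_j=\rho_j(\hat Z)-[\hat Z_j,\hat Z_*],\qquad D^Q\Omega_j=0.
\end{equation}

Let $M>\nu$. Let $S$ be a weighted free pro-$p$-group of finite rank whose basis contains elements $a,b,c$ with
\[
\omega(a)=M,\qquad\omega(b)=M+1,\qquad\omega(c)=\ell M+\nu.
\]
A monomial in $A,B$ of length $n$ and of degree $j$ in $B$ has weight $nM+j$. We write $f\equiv_nf'$ if $\omega(f-f')>nM+\nu$.

\begin{prop}\label{prop:two}
Let $g\in S$ satisfy $g-1\equiv_\ell\Omega+C$. Let $H$ be one of the following groups.
\begin{enumerate}
\item[(i)] $H=S/(h,g)$, where $h-1\equiv_{Q+1}[B,A^Q]$, and $g$ and $h$ have exponent sum $0$ in $a$.
\item[(ii)] $H=S/(a^Qg)$.
\end{enumerate}
Then $P_H\succeq P_\cU$ for some admissible weights on $\cZ$.
\end{prop}
\begin{proof}
Let $K$ be the kernel of the exponent sum in $a$, with values in $\Z_p$ in case (i) and in $\Z/Q$ in case (ii). It contains the relations; in case (ii) this is because $\omega(g)\ge QM$. Write $H=S/R$. By Lemma~\ref{lem:schreier} it is enough to show that $P_{K/R}\succeq P_\cU$.

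Put $\delta=\delta_a$. By (\ref{eq:delta}), if $y-1\equiv_nf$ and $\omega(f)\ge nM\ge M$, then $\delta y-1\equiv_{n+1}Df$. Hence
\[
B_i:=\delta^ib-1\equiv_{i+1}D^iB,\qquad C_i:=\delta^ic-1\equiv_{\ell+i}D^iC.
\]
Now $D^i\Omega$ is a polynomial in the elements $D^jB$. After replacing each $D^jB$ in it by $B_j$, we obtain a congruence in $k[[K]]$:
\begin{equation}\label{eq:gi}
\delta^ig-1\equiv_{\ell+i}D^i\Omega+C_i.
\end{equation}

We first remove some generators by Remark~\ref{rmk:elim}. In case (i) we have $\delta^ih-1\equiv_{Q+i+1}B_{Q+i}$. Thus $\bar K=K/(\delta^ih,\ i\ge0)$ is weighted free on the basis of $K$ without the elements $\delta^ib$, $i\ge Q$. We put $\cI=\{0,1,2,\ldots\}$.

In case (ii), $\bar K=K/(a^Qg)$ is weighted free on the basis of $K$ without $a^Q$. In $k[[\bar K]]$ the element $A^Q$ has weight at least $\ell M\ge(Q+1)M$, and $B_i\equiv_{i+1}[B_{i-Q},A^Q]$ for $i\ge Q$. We put $\cI=\{1,\ldots,Q-1\}$.

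In both cases $K/R=\bar K/(\delta^ig,\ i\in\cI)$, and $B_i\equiv_{i+1}0$ in $k[[\bar K]]$ for $i\ge Q$. We identify $T^{(Q)}$ with the subalgebra of $k[[\bar K]]$ generated by the variables $B_0,\ldots,B_{Q-1}$. Then (\ref{eq:gi}) holds in $k[[\bar K]]$ with $D^i\Omega$ computed in $T^{(Q)}$. By (\ref{eq:Omega}) and the degrees in $B$ listed above, the relations $\delta^ig$, $i\in\cI$, are of three kinds.
\begin{enumerate}
\item If $i\le Q-1-s$, the initial form of $\delta^ig$ is $-[D^{i+s}W_{Z_0},\hat Z_*]$.
\item If $i=Q-1-s+j$ with $1\le j\le s$, then $\delta^ig-1=\rho_j(\hat Z)-\hat U_j$, where $\hat U_j$ has initial form $[\hat Z_j,\hat Z_*]$. The weight of $\hat U_j$ exceeds the degree of $\rho_j(\hat Z)$ by one.
\item If $i\ge Q$, the initial form of $\delta^ig$ is the variable $C_i$.
\end{enumerate}

We claim that these initial forms, together with the elements $\hat Z$ for $Z\in\cZ$, form a strongly free family in $\gr k[[\bar K]]$. By Lemma~\ref{lem:family} (2), all the elements $D^iW_Z$ with $i<Q$, together with the variables $C_i$ in (3), form a strongly free family. So by Lemma~\ref{lem:subst} we may treat them as variables. Up to signs, our family then consists of some of the variables and of commutators $[V,\hat Z_*]$, where $V$ runs through a set $\mathcal V$ of other variables. The quotient is the coproduct of a free algebra and $k\langle\mathcal V\rangle\otimes k[\hat Z_*]$, and it has the required series.

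Let $E'$ be the power series algebra on $\cZ$, on $U_1,\ldots,U_s$, and on a variable $V_i$ for each relation of kind (1) or (3). Define
\[
\psi\colon E'\to k[[\bar K]],\qquad Z\mapsto\hat Z,\quad U_j\mapsto\hat U_j,\quad V_i\mapsto\delta^ig-1,
\]
and give each variable the weight of its image. The weights
\[
\omega(Z)=M(\alpha+Q-1)+\beta+(M+2)\epsilon(Z)
\]
are admissible. For $J=(\rho_j-U_j,\,V_i)$ we have $k[[K/R]]=k[[\bar K]]/(\psi J)$. Both $\chi_{\bar K}$ and $\chi_{E'}$ lie in $\cO$, because the weights of the variables form finitely many arithmetic progressions. Lemma~\ref{lem:subst} (1) and Lemma~\ref{lem:perturb} now give $P_{K/R}\succeq P_{E'/J}\succeq P_\cU$.
\end{proof}

\section{Relations whose initial form is a $p$-th power}
\subsection{A weighted one-relator group}
We keep the notation of Section 6, and we fix $Q$ so large that $\ell+3\le3Q/2$.

\begin{prop}\label{prop:one}
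Let $q>1$ be a power of $p$, and let $\xi\ge1$. Let $F_0$ be free on $x,y_1,\ldots,y_4$, with $\omega(x)=\xi$. There is a word $v$ in $x,y_1,y_2,y_3$, of exponent sum $0$ in $x$, with the following property. For suitable weights $\omega(y_i)$, which can be taken arbitrarily large, the relation $r_0=x^qvy_4$ has initial form $X^q$, and $G_0=F_0/(r_0)$ satisfies $P_{G_0}\succeq P_\cU$ for some admissible weights on $\cZ$.
\end{prop}
\begin{proof}
Put $\delta=\delta_x$, and let $K$ be the subgroup of index $q$ from Lemma~\ref{lem:schreier}. Its basis contains
\[
a=\delta^{q-1}y_1,\qquad b=\delta^{q-1}y_2,\qquad c=\delta^{q-1}y_3.
\]
Take any $M>\nu+(\ell+3)q\xi$. Choose the weights of $y_1,y_2,y_3$ so that $a,b,c$ have weights $M$, $M+1$, $\ell M+\nu$, and put $\omega(y_4)=(\ell+1)M$. The number $M'=M-q\xi$ satisfies
\begin{equation}\label{eq:M}
(j+1)M'>jM+\nu+q\xi\qquad(0\le j\le\ell+1).
\end{equation}
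We write $u=vy_4$ and $G_0=F_0/R$. Since $u$ will lie in the normal closure of the $y_i$, we shall have $\omega(u)\ge M'>q\xi$. Thus $r_0$ has initial form $X^q$, and $\bar K=K/(r_0)$ is weighted free on the elements $\delta^jy_i$, $j<q$. By Lemma~\ref{lem:schreier} and (\ref{eq:delta}),
\[
K/R=\bar K/(\delta u,\ldots,\delta^{q-1}u)\quad\text{and}\quad P_{G_0}\succeq P_{K/R}.
\]
We shall choose $v$ so that $K/R$ is one of the groups in Proposition~\ref{prop:two}.

To control the error terms we use a second weight function $\lambda$ on $K$. For $0\le j<q$ we put
\[
\lambda(\delta^jy_1)=\lambda(\delta^jy_2)=1,\qquad\lambda(\delta^jy_3)=\ell,\qquad\lambda(\delta^jy_4)=\ell+1.
\]
We put $\lambda(x^q)=Q+1$ if $q\ge3$, and $\lambda(x^q)=Q/2$ if $q=2$. Let $K_n=\{y\in K\mid\lambda(y)\ge n\}$. The element $\delta^qy_i$ lies in the normal closure in $K$ of the $\delta^jy_i$, $j<q$. Hence conjugation by $x$ preserves the $\lambda$-filtration. It induces an automorphism $\phi$ of the graded algebra $\gr_\lambda k[[K]]$, and $(\phi-1)^q=\phi^q-1=0$. In that algebra $A$, $B$ and $C$ are the images of $Y_1$, $Y_2$ and $Y_3$ under $(\phi-1)^{q-1}$, so they are fixed by $\phi$.

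Write $\Omega$ as a sum of left-normed brackets $[B,E_2,\ldots,E_\ell]$ with $E_i\in\{A,B\}$. Let $h_2$ be the product of $y_3$ and of the corresponding group commutators $[y_2,e_2,\ldots,e_\ell]$, and let $h_1=[y_2,a^Q]$. Then $h_1\in K_{Q+1}$, $h_2\in K_\ell$, and
\begin{equation}\label{eq:h}
\lambda\bigl(\delta^{q-1}h_1-1-[B,A^Q]\bigr)\ge Q+2,\qquad\lambda\bigl(\delta^{q-1}h_2-1-\Omega-C\bigr)\ge\ell+1.
\end{equation}
In each of the two cases below we shall check that the quotient weights satisfy
\begin{equation}\label{eq:compare}
\omega(f)\ge M'\lambda(f)\qquad\text{for all }f\in k[[\bar K]].
\end{equation}
For this it suffices that each basis element of $K$ has an image in $\bar K$ whose weight is at least $M'$ times its assigned value of $\lambda$. This is clear except for $x^q$, whose image is $u^{-1}$.

{\it Case $q\ge3$.} We take
\[
v=(\delta^{q-2}h_1)(\delta^{q-3}h_2).
\]
In $F_0$ the elements $h_1$, $h_2$ and $y_4$ have weight at least $(Q+1)M'$. Hence so does $u$, and (\ref{eq:compare}) holds.

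The group $K_{Q+1}/K_{2Q+2}$ is elementary abelian, and $x^q$ acts trivially on it. So $\delta$ induces a linear operator on it, with $\delta^q=0$. Since $Q+2\le\ell\le2Q$, we obtain
\begin{gather*}
\delta u\equiv\delta^{q-1}h_1\pmod{K_{Q+2}},\qquad\delta^2u\equiv\delta^{q-1}h_2\pmod{K_{\ell+1}},\\
\delta^ju\equiv\delta^jy_4\pmod{K_{\ell+2}}\qquad(3\le j<q).
\end{gather*}
By (\ref{eq:M}) and (\ref{eq:compare}), for $3\le j<q$ the elements $\delta^ju$ and $\delta^jy_4$ have the same initial form in $\bar K$ with respect to $\omega$. So the quotient $S$ of $\bar K$ by these $\delta^ju$ is weighted free, and its basis contains $a,b,c$. We have $K/R=S/(h,g)$ with $h=\delta u$ and $g=\delta^2u$. By (\ref{eq:M})--(\ref{eq:compare}), $h-1\equiv_{Q+1}[B,A^Q]$ and $g-1\equiv_\ell\Omega+C$.

Finally, the exponent sum in $a$, as a map $K\to\Z_p$, vanishes on $x^q$, on $[K,K]$, and on all $F_0$-conjugates of $y_3$ and $y_4$. Hence it vanishes on $R$. Thus Proposition~\ref{prop:two} (i) applies.

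{\it Case $q=2$.} Put $n=Q/4$, $z=x^2$ and $e=\delta a$. We take
\[
v=e^nh_2,
\]
so that $u=e^nh_3$ with $h_3=h_2y_4$. The identity $(\delta y)^x=(\delta y)^{-1}[y,z]$, for $y=y_1$ and $y=a$, gives
\begin{equation}\label{eq:e}
e=a^{-2}[y_1,z],\qquad e^x=e^{-1}[a,z].
\end{equation}
From now on we work with images in $S=\bar K$. There $\omega(z)=\omega(u)\ge M'$. By (\ref{eq:e}) we get $\omega(e)\ge2M'$, and then $\omega(z)=\omega(u)\ge2nM'$. This proves (\ref{eq:compare}).

Let $S_j=\{y\in S\mid\lambda(y-1)\ge j\}$. If $y,y'\in S_2$ are congruent modulo $S_j$, and $i$ is a power of $2$, then $y^i\equiv y'^i\pmod{S_{j+2i-2}}$, because $y^i-1=(y-1)^i$. Since $z\in S_{2n}$, the first equality in (\ref{eq:e}) gives $e\equiv a^{-2}\pmod{S_{2n+1}}$. Therefore
\[
e^{-n}\equiv a^{2n}\pmod{S_{4n-1}},\qquad e^{-2n}\equiv a^{4n}\pmod{S_{6n-1}}.
\]
Hence $z=h_3^{-1}e^{-n}\equiv a^{2n}\pmod{S_{4n-1}}$, and $[a,z]\in S_{4n}$. The second equality in (\ref{eq:e}) now gives $(e^x)^n\equiv e^{-n}\pmod{S_{6n-2}}$. It follows that
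\[
\delta u=h_3^{-1}e^{-n}(e^x)^nh_3^x\equiv h_3^{-1}a^{4n}h_3^x\equiv a^Q\,\delta h_3\pmod{S_{6n-2}}.
\]
We have $6n-2\ge\ell+1$ and $\delta h_3\equiv\delta h_2\pmod{S_{\ell+1}}$. By (\ref{eq:M})--(\ref{eq:compare}), $\delta u=a^Qg$ with $g-1\equiv_\ell\Omega+C$. Thus Proposition~\ref{prop:two} (ii) applies.
\end{proof}

\subsection{The main theorem}
It remains to remove the weights.

\begin{thm}\label{thm:main}
Let $F$ be a free pro-$p$-group of finite rank $d\ge2$, and let $\rho\ne0$ be a homogeneous element of $\gr(F)$ which is a $p$-th power. Let $\cA$ be a finitely presented connected graded $\F_p$-algebra. Then there are an integer $N\ge1$, rational functions $f,g\in\Q(t)$ with $g\ne0$, and a non-empty open set of elements $r\in F$ with initial form $\rho$, such that each of the groups $G=F/(r)$ satisfies
\[
\frac1{P_G(t)}=f(t)+g(t)P_\cA(t^N).
\]
Moreover, the radius of convergence $\tau$ of $P_G$ lies in $(0,1)$, the series $P_\cA$ converges at $\tau^N$, and $P_\cA(\tau^N)\in\Q(\tau)$.
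\end{thm}
\begin{proof}
Write $\rho=W^q$, where $q>1$ is a power of $p$ and $W\in\gr(F)$ is not a $p$-th power. Let $\xi=\deg W$ and $T=\gr k[[F]]$. We may assume that $X_1$ is not a scalar multiple of $W$.

By Proposition~\ref{prop:inert}, $\bar T=T/(W)$ has $\chi_{\bar T}=1-dt+t^\xi$. Counting dimensions, we see that the standard complex $0\to\bar T\to\bar T^d\to\bar T\to k\to0$ is exact. By PBW it is also a free resolution over the subalgebra generated by $X_1\ne0$. This subalgebra therefore has finite global dimension, so it is the polynomial ring $k[X_1]$.

Let $G_0=F_0/(r_0)$ be given by Proposition~\ref{prop:one}, with large weights $\omega(y_i)$. By Remark~\ref{rmk:degrees}, with $\omega(X)=\xi$ and $\omega(Y)=1$, there are $W_1,\ldots,W_4$ as in Lemma~\ref{lem:family} such that $\omega(W_i)=\omega(y_i)$. Put
\[
W_i'=W_i(W,X_1)\in\gr(F),\qquad\cB=T/(W^q,W_1',\ldots,W_4'),\qquad\cK=k[X]/(X^q).
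\]

We apply Lemma~\ref{lem:subst} (2) twice. First take the substitution $X\mapsto W$, $Y\mapsto X_1$ and the ideal $(X^q,W_1,\ldots,W_4)$ of $k\lla X,Y\rra$. Here the distinguished variable is $Y$, with exponent $\infty$. Condition (a) holds by PBW, since the relations lie in the restricted Lie ideal generated by $X$. Condition (b) is what we have just proved about $\bar T$. With Lemma~\ref{lem:family} (1), we get
\begin{equation}\label{eq:B}
\chi_\cB-\chi_T=\Bigl(\chi_\cK-t+\sum_it^{\omega(y_i)}\Bigr)-(1-t-t^\xi)=\chi_\cK-\chi_{F_0}.
\end{equation}

Next choose $\psi\colon F_0\to F$ which sends $x$ to a representative of $W$ in $F_{(\xi)}$, and $y_i$ to a representative of $W_i'$ in $F_{(\omega(y_i))}$. Then $r=\psi(r_0)$ has initial form $\rho$. We apply Lemma~\ref{lem:subst} (2) to $\psi$ and the ideal $(r_0-1)$, with distinguished variable $X$ and exponent $q$. Condition (a) holds by Lemma~\ref{lem:schreier}. The relations of $\cB$ have degree at least $q\xi$, so $\cK$ embeds in $\cB$, and $\cB$ is free over $\cK$ by PBW. Together with (\ref{eq:B}), this is condition (b). We conclude that
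\[
\chi_G=\chi_{G_0}+\chi_F-\chi_{F_0}\quad\text{and}\quad P_G\succeq P_{G_0}\succeq P_\cU.
\]
We are free to multiply $\psi(y_4)$ by any element of $F_{(n)}$, where $n=\omega(y_4)+1$. Since $r_0=x^qvy_4$ and $v$ does not involve $y_4$, all relations in the open set $rF_{(n)}$ give the same series.

Proposition~\ref{prop:lie} now gives the formula, with $f\in\cO$ and $g\in t^{N'}(1-\sum t^{Nd_i})^2\cO^\times$. Since $P_\cU\le P_G\le P_F$, it also gives $\tau>0$ and $\sum\tau^{Nd_i}<1$. Therefore $\tau<1$ and $g(\tau)\ne0$, and $P_\cA(t^N)\le(1-\sum t^{Nd_i})^{-1}$ converges in a neighborhood of $\tau$. The coefficients of $P_G$ form a submultiplicative sequence, so the $n$-th one is at least $\tau^{-n}$. Hence $P_G(t)\to\infty$ as $t\to\tau^-$, and $f(\tau)+g(\tau)P_\cA(\tau^N)=0$.
\end{proof}

\begin{cor}\label{cor:transc}
Let $F$ and $\rho$ be as in Theorem~\ref{thm:main}. There is a non-empty open set of relations $r$ with initial form $\rho$ for which $G=F/(r)$ has the following properties.
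\begin{enumerate}
\item The series $P_G$ extends meromorphically to the unit disc and has the unit circle as its natural boundary. In particular, it is transcendental over $\Q(t)$.
\item The number $\limsup_{n\to\infty}c_n(G)^{1/n}$ is transcendental.
\end{enumerate}
\end{cor}
\begin{proof}
We use an algebra which goes back to Shearer \cite{Sh}:
\[
\cA=k\langle a,b,c\rangle/(ac-ca,\ bc-aba,\ b^2a),\qquad\deg a=\deg b=1,\quad\deg c=2.
\]
In $\cA$ we have $ba^iba^{i+1}c=ba^{i+1}ba^{i+2}$. It follows that $ac-ca$, $bc-aba$ and the words $ba^iba^{i+1}$, $i\ge0$, form a Gr\"obner basis for the degree-lexicographic order with $b>a>c$. The normal words are $c^ia^jba^{n_1}\cdots ba^{n_l}$ with $n_1\ge\cdots\ge n_l\ge0$. Thus
\[
P_\cA(t)=\frac1{(1-t)(1-t^2)}\prod_{n\ge1}\frac1{1-t^n}.
\]
The product has the unit circle as its natural boundary, which gives (1).

By Nesterenko's theorem \cite{Ne}, the values of the Eisenstein series $E_2,E_4,E_6$ at an algebraic number $z$ with $0<|z|<1$ are algebraically independent. Hence $z\prod(1-z^n)^{24}=(E_4^3-E_6^2)/1728$ is transcendental, and so is $P_\cA(z)$. Since $P_\cA(\tau^N)\in\Q(\tau)$, the number $\tau$ is transcendental. As $\tau<1$, formula (\ref{eq:JL}) shows that $\sum c_n(G)t^n$ also has radius of convergence $\tau$. This gives (2).
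\end{proof}

\begin{cor}\label{cor:depth}
Let $d\ge2$ and $m\ge2$. The series $P_G$ is rational for every pro-$p$-group $G$ with $d$ generators and one relation of depth $m$ if and only if $p\nmid m$.
\end{cor}
\begin{proof}
The algebra $\gr(F)$ contains a non-zero $p$-th power of degree $m$ exactly when $p\mid m$. Apply Theorem~\ref{thm:rational} and Corollary~\ref{cor:transc}.
\end{proof}

\begin{rmk}
A non-empty open subset of $F$ has positive Haar measure and contains ordinary words in $x_1,\ldots,x_d$. So a random relation gives a transcendental series with positive probability. Also, the series in Theorem~\ref{thm:main} occur for the group algebras over $\F_p$ of discrete one-relator groups.
\end{rmk}

\begin{ex}
Rational series also occur for every initial form. Let $\rho=W^q$ and $\xi$ be as in the proof of Theorem~\ref{thm:main}, let $w\in F$ have initial form $W$, and let $G=F/(w^q)$. Lemma~\ref{lem:subst} (1), applied to $Y\mapsto w-1$ and $J=(Y^q)$, gives
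\[
\frac1{P_G(t)}=\frac{1-t^\xi}{1-t^{q\xi}}-dt+t^\xi.
\]
For $\xi=1$ and $q=p$ this is the series found in \cite[Subsection 6.3]{MRT}.
\end{ex}

We have not been able to prove a converse to Theorem~\ref{thm:main}.

\begin{question}
Is the series of every one-relator pro-$p$-group rationally related to the series of a finitely presented graded algebra? In particular, do only countably many sequences $(c_n(G))_{n\ge1}$ occur for such groups?
\end{question}

\end{document}
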